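\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\pg}{p_{\gamma\perp}}

\begin{document}

\title{Color Glass Condensate and High Twist Expansion: Matching at All Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For direct photon production in proton-nucleus collisions, the Color Glass
Condensate (CGC) with sub-eikonal phases is known to agree with the high-twist
(HT) expansion through twist-4. We extend this correspondence to every twist, at
tree level and at arbitrary gluon momentum fraction $x$, and give the HT
operators and their coefficients explicitly. For a large nucleus we obtain the
leading nuclear-enhanced term at twist $2N+2$ in closed form. It is the operator
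$\prod_{j=2}^{N+1}(x\partial_x-j)^2$ acting on the gluon distribution. The
relative error is of order $A^{-1/3}$, uniformly from the coherent to the
incoherent regime, because the Landau-Pomeranchuk-Migdal interference between
distant nucleons cancels for a real photon. For a virtual photon this
interference survives, and we determine it at all twists as well.
\end{abstract}

\maketitle

\section{Introduction}

Forward particle production and photoproduction on heavy nuclei show sizable
nuclear effects \cite{STAR,CMS}, whose interpretation depends on how multiple
parton scattering is treated. Two frameworks are in common use. The high-twist
(HT) expansion \cite{QS,LQS} keeps the longitudinal momenta of the exchanged
gluons exactly. It treats rescatterings as power corrections, each enhanced by
the nuclear size $A^{1/3}$. The Color Glass Condensate (CGC) \cite{MV,CGCrev}
neglects those momenta and sums all rescatterings into Wilson lines. Near the
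saturation scale $Q_s$ successive twists become comparable, so a relation between
the two frameworks is needed at every twist.

Fu, Kang, Salazar, Wang and Xing \cite{Letter,Fu} found this relation at twist-2
and twist-4 for direct photon production. They extended earlier HT calculations
\cite{GuoQiu,KVX} to all orderings of one hard and one soft scattering. They then
showed that the CGC reproduces the result once the longitudinal phases
responsible for the Landau-Pomeranchuk-Migdal (LPM) effect \cite{LP,Migdal} are
restored. More recently they wrote down the amplitude with any number of gluons
and summed it in the eikonal limit \cite{Fu26}. The matching there still stops at
twist-4, and higher twists are left open; see Ref.~\cite{Review} for a review.

Several related lines of work exist. Sub-eikonal corrections have been computed
in Refs.~\cite{Altinoluk,Chirilli,Armesto}. Background-field methods valid at
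arbitrary $x$ have been developed for deep inelastic scattering
\cite{BMT,Kar,Mukherjee}, and its leading-twist matching is treated in
Ref.~\cite{Bhattacharya}. On the HT side, nuclear-enhanced terms have been summed
for transverse momentum broadening \cite{Fries,MM,LWZ}, for structure functions
\cite{QV}, and for photon emission from a jet \cite{MFM}. Drell-Yan production at
large transverse momentum has been studied at twist-4 \cite{Datta}. Finally,
bremsstrahlung with all phases and any number of scatterings is a classic part of
LPM theory \cite{BK,Zakharov,BDMPS,KST,WG}. The resummed amplitude from which we
start belongs to that theory and is not new.

The goal of this paper is the twist expansion of that amplitude to all orders. We
obtain three results. First, we give the HT cross section at arbitrary twist and
show that the CGC with sub-eikonal phases reproduces it. This includes the
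operators that were dropped in Ref.~\cite{Fu}. Second, we show that for a fixed
target of finite extent each complete twist coefficient tends to the
corresponding moment of the CGC dipole as $x\to0$. Third, we evaluate the leading
nuclear-enhanced term at every twist, for real and virtual photons, with an error
estimate that is uniform in the coherence length.

In Sec.~\ref{sec:HT} we derive the HT expansion. In Sec.~\ref{sec:CGC} we compute
the CGC amplitude and establish the correspondence. Section~\ref{sec:nuc} treats
a large nucleus, and Sec.~\ref{sec:sum} summarizes. The emission vertex is
derived in Appendix~\ref{app:vertex}. Appendix~\ref{app:rem} bounds the remainder
of the twist series, and Appendices~\ref{app:blocks} and \ref{app:osc} contain
two calculations used in Sec.~\ref{sec:nuc}.

\section{The twist expansion formalism at arbitrary twist}
\label{sec:HT}

We consider $p+A\to\gamma+X$ in the proton-going direction, with the kinematics
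of Ref.~\cite{Fu}. A massless collinear quark with $k^-=x_qP_p^-$ emits a photon
with $p_\gamma^-=\xi k^-$ and transverse momentum $\bm p_{\gamma\perp}$. The
nucleus has momentum $P_A^+$ per nucleon. We write $t=y^-$ and define
\begin{equation}
\omega=xP_A^+=\frac{\pg^2}{2\xi(1-\xi)k^-},\qquad
\kappa=\frac{\xi}{\pg},\qquad
\lambda=\frac{1-\xi}{\xi},\qquad
\bm n=\frac{\bm p_{\gamma\perp}}{\pg}.
\end{equation}
The coherence length is $1/\omega$. Transverse indices $\alpha,\beta$ are
Euclidean.

We work at tree level in a gluon background $A^+(t,\bm y)$, $\bm A(t,\bm y)$. As
in Ref.~\cite{Fu}, we neglect $A^-$, the dependence on $y^+$, and the quark
fields of the target. The background is smooth, which amounts to a factorization
cutoff on gluon transverse momenta, and the target lies in $|t|<T$. Averages
$\langle\cdots\rangle$ are normalized nuclear matrix elements or, equivalently,
CGC averages.

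\subsection{Emission amplitude}

Let
\begin{equation}
a=gA^+,\qquad \bm\Pi=-i\bm\nabla_y+g\bm A,\qquad
\Fc^\alpha=gF^{+\alpha}=\partial_t\Pi^\alpha-i[a,\Pi^\alpha],\qquad
\bm u=\kappa\bm\Pi,\qquad \bm v=\bm n-\bm u .
\end{equation}
Before and after the emission, the system evolves with the Hamiltonians
\begin{equation}
H_I=\omega\lambda(\bm\sigma\cdot\bm u)^2-a,\qquad
H_F=H_I+\omega(\bm\sigma\cdot\bm v)^2 ,
\label{eq:H}
\end{equation}
where $\bm\sigma=(\sigma^1,\sigma^2)$ are Pauli matrices. Denote their evolution
operators by $U_{I,F}$. The sum of all tree diagrams is
$-(ee_q/\pg)\Gamma^\alpha\Psi^\alpha$, where $\Gamma^\alpha$ is a spin factor and
\begin{equation}
\Psi^\alpha(\bm y)=-i\omega\int\der t\;U_F(T,t)\,v^\alpha(t)\,U_I(t,-\infty)\,1
\label{eq:Psi0}
\end{equation}
(Appendix~\ref{app:vertex}). Here $1$ is the incoming plane wave times the unit
color matrix, and the integral is adiabatically damped. When $F^{12}=0$ the
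components of $\bm\Pi$ commute at equal times, so that
$(\bm\sigma\cdot\bm\Pi)^2=\bm\Pi^2$. The cross section is then
\begin{equation}
E_\gamma\frac{\der\sigma}{\der^3\bm p_\gamma}
=\frac{\alpha_{em}}{2\pi^2}\sum_qe_q^2\int\der x_q\,f_{q/p}(x_q)\,
\frac{1+(1-\xi)^2}{\pg^2}\,\Sigma,\qquad
\Sigma=\frac1{N_c}\int\der^2\bm y\,
\big\langle\Tr\,\Psi^{\alpha\dagger}\Psi^\alpha\big\rangle .
\label{eq:xs}
\end{equation}

Gluon transverse momenta and transverse fields enter Eq.~\eqref{eq:Psi0} only
through $\kappa\bm\Pi$. The collinear expansion at fixed longitudinal momenta is
therefore the expansion in $\kappa$ at fixed $\omega$ and $\xi$,
\begin{equation}
\Psi=\sum_{r\ge1}\kappa^r\,\Psi^{(r)},\qquad
\Sigma=\sum_{\tau\ge2}\kappa^\tau\,\Sigma_\tau .
\label{eq:series}
\end{equation}
Expanding in $\kappa$ discards the quark-photon collinear singularity at
$\bm v=0$. Appendix~\ref{app:rem} shows that, for each smooth localized
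background $A^+$, this is the asymptotic series for an isolated photon.

For commuting momenta we will use
\begin{equation}
h_I(\bm u)=\omega\lambda\bm u^2,\qquad
\Omega(\bm u)=\omega\bm v^2,\qquad h_F=h_I+\Omega,\qquad
R^\alpha(\bm u)=\frac{v^\alpha}{\bm v^2}.
\label{eq:R}
\end{equation}
In complex notation, with $\bm n=(1,0)$ and $u=u^1+iu^2$,
\begin{equation}
R^1-iR^2=\frac1{1-u}.
\label{eq:holo}
\end{equation}
Below, $\nabla$ and $\partial_\beta$ without a label act on $\bm u$.

\subsection{Soft rescattering contribution}
\label{sec:soft}

We first extend the scheme of Ref.~\cite{Fu} to any number of gluons. In that
scheme each side of the cut has one hard gluon, which is collinear and
transversely polarized. The other gluons are soft $A^+$ fields. They attach
through the poles of the quark lines that enter and leave the Compton subgraph.

The poles put these lines on shell, so we need the Compton amplitude for a quark
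of momentum $\bm u/\kappa$. A collinear field $\delta\bm A(t)$ changes $\bm v$ by
$-\kappa g\,\delta\bm A$ and changes the Hamiltonians by $\delta H_{I,F}$, with
$\delta H_I-\delta H_F=2\omega\kappa g\,\bm v\cdot\delta\bm A$. Adding the contact
term and the two time orderings gives
\begin{equation}
\delta\Psi^\alpha=-i\omega\int\der t\,e^{i\Omega t}
\Big[-\kappa g\,\delta A^\alpha+\frac{v^\alpha}{\Omega}(\delta H_I-\delta H_F)\Big]
=\kappa\int\der t\,e^{i\Omega t}\,\Fc^\beta(t)\,\partial_\beta R^\alpha(\bm u).
\label{eq:compton}
\end{equation}
In the last step we integrated by parts, using $\Fc^\beta=g\partial_t\delta
A^\beta$. Here and in Eqs.~\eqref{eq:sh} and \eqref{eq:CGCamp} we omit the
overall phase of the final state.

Each soft pole gives a step function in $t$ and an on-shell phase. Take $m$
gluons at times $t_1<\dots<t_m$ with transverse momenta $\bm l_k$. Let
$\bm u_k=\kappa(\bm l_1+\dots+\bm l_k)$ and $\bm u_0=0$. If gluon $j$ is the hard
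one, the total phase is
\begin{equation}
\Phi_j=\sum_{k<j}\big[h_I(\bm u_k)-h_I(\bm u_{k-1})\big]t_k
+\big[h_F(\bm u_j)-h_I(\bm u_{j-1})\big]t_j
+\sum_{k>j}\big[h_F(\bm u_k)-h_F(\bm u_{k-1})\big]t_k .
\label{eq:Phi}
\end{equation}
Write $a_k=a(t_k,\bm l_k)$ for the transverse Fourier transform. Let $\int_m$
denote the ordered time integrals together with
$\prod_k\int\der^2\bm l_k\,e^{i\bm l_k\cdot\bm y}/(2\pi)^2$. The soft-hard
amplitude is
\begin{equation}
\Psi^\alpha_{\rm sh}=\sum_{m\geq1}\sum_{j=1}^m\int_m
(ia_m)\cdots\big(\kappa\Fc^\beta_j\big)\cdots(ia_1)\,
\Big[\partial_\beta R^\alpha(\bm u_{j-1})\,e^{i\Phi_j}\Big]_{\bm l_j=0}.
\label{eq:sh}
\end{equation}
We square it and average over the polarization of the hard gluons. By
Eq.~\eqref{eq:holo},
$\frac12\partial_\beta R^\alpha(\bm u)\partial_\beta R^\alpha(\bm u')
=\Re[(1-u)^{-2}(1-\bar u')^{-2}]$. With primes labeling the conjugate amplitude,
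the hard function of every cut and every ordering is
\begin{equation}
\mathcal H^{mm'}_{jj'}=i^{\,m-m'}\,
\Re\!\left[\frac1{(1-u_{j-1})^2(1-\bar u'_{j'-1})^2}\right]
e^{i(\Phi_j-\Phi'_{j'})}.
\label{eq:gen}
\end{equation}
Its Taylor coefficients in the soft momenta are the HT derivative operators.

At twist-4 there are two soft gluons, at $y_1^-$ and $y_2^-$, with a common
transverse momentum $\bm u/\kappa$. The hard gluons are at $y^-$ and $0$. Define
\begin{equation}
X_1=i\omega y^-,\quad X_2=i\omega(y_1^--y_2^-),\quad X_3=i\omega y_2^-,\qquad
w=|1-u|^2-1,\quad z=\lambda|u|^2 .
\end{equation}
On the correlators of Ref.~\cite{Fu}, $X_k$ acts as $x\,\partial/\partial x_k$.
Table~\ref{tab} lists Eq.~\eqref{eq:gen} for each cut, without the common factor
$e^{X_1}$, and its coefficient of $u\bar u$. Multiplied by $\xi^4$, these
coefficients are the ten operators $\mathcal D_X$ of Ref.~\cite{Fu}.\footnote{For
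the two FI entries, Table~I of Ref.~\cite{Fu} prints
$(\partial/\partial x_2-\partial/\partial x_3)^2$. The relative plus sign found
here agrees with Appendix~D of that paper.}

\begin{table}[h]
\caption{Twist-4 operators from Eq.~\eqref{eq:gen}. C, L and R denote the
central, left and right cuts. I and F denote initial- and final-state
rescattering. The cuts in the last column give minus the central-cut entry,
except that $(L,I)$ and $(R,I)$ give $-e^{zX_2}$, with coefficient
$-\lambda X_2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Cut & Hard function & Coefficient of $u\bar u$ & Related cuts\\ \hline
$C,I$ & $|1-u|^{-4}\,e^{wX_1+zX_2}$ & $X_1^2-3X_1+4+\lambda X_2$ & $(L,I)$, $(R,I)$\\
$C,F$ & $e^{(w+z)X_2}$ & $X_2^2+X_2/\xi$ & $(L,F)$, $(R,F)$\\
$C,IF$ & $\Re[(1-u)^{-2}]\,e^{wY+zX_2}$, \ $Y=X_1-X_3$ & $Y^2-Y+\lambda X_2$ & $(R,IF)$\\
$C,FI$ & $\Re[(1-u)^{-2}]\,e^{wY+zX_2}$, \ $Y=X_2+X_3$ & $Y^2-Y+\lambda X_2$ & $(L,FI)$\\
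\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Complete contribution}
\label{sec:complete}

Equation~\eqref{eq:sh} is not the whole twist expansion, since it omits the
transverse momentum of the hard gluon. We now keep every term. Define the
operator $R^\alpha=(\bm\sigma\cdot\bm v)^{-2}v^\alpha$ by its power series in
$\kappa$. From Eq.~\eqref{eq:H},
\begin{equation}
\frac{\der}{\der t}\big[U_FR^\alpha U_I\big]
=U_F\big[i\omega v^\alpha+J^\alpha\big]U_I,\qquad
J^\alpha=\partial_tR^\alpha+i[H_I,R^\alpha].
\label{eq:J}
\end{equation}
At each order in $\kappa$ the boundary terms are polynomials in $t$ times
$e^{i\omega t}$, and the damping removes them. Hence
\begin{equation}
\Psi^\alpha=\int_{-T}^{T}\der t\;U_F(T,t)\,J^\alpha(t)\,U_I(t,-T)\,1 .
\label{eq:Psi}
\end{equation}
The vertex $J^\alpha$ is gauge covariant and vanishes outside the target.

Following the standard construction of higher-twist operators \cite{EFP,Qiu90},
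we choose the gauge $A^+=0$ with $\bm A(-\infty)=0$. Let
$W(t)=\mathcal P\exp[i\int_{-\infty}^t\der s\,a(s,\bm y)]$ be the gauge link in
any other gauge, and write $\widetilde O=W^\dagger OW$. In light-cone gauge,
\begin{equation}
\bm\Pi(t)=-i\bm\nabla_y+\bm K(t),\qquad
K^\alpha(t)=\int_{-\infty}^t\der s\,\widetilde\Fc^\alpha(s,\bm y).
\label{eq:K}
\end{equation}
Since $a=0$, we have $H_I=i\kappa^2B_0$ and
$H_F=\omega+i\kappa B_1+i\kappa^2B_2$, where
\begin{equation}
B_0=-i\omega\lambda(\bm\sigma\cdot\bm\Pi)^2,\qquad
B_1=2i\omega\,\bm n\cdot\bm\Pi,\qquad
B_2=-\frac{i\omega}{\xi}(\bm\sigma\cdot\bm\Pi)^2 .
\end{equation}
Write $J=\sum_{d\ge1}\kappa^dJ_d$ and drop the constant phase $e^{-i\omega T}$.
The Dyson series of Eq.~\eqref{eq:Psi} gives
\begin{equation}
\Psi^{(r)}=\sum_{\substack{d+2p+b_1+\dots+b_m=r\\ d\ge1,\ p,m\ge0,\ b_k\in\{1,2\}}}
\int e^{i\omega t}\,
B_{b_m}(t_m)\cdots B_{b_1}(t_1)\,J_d(t)\,B_0(s_p)\cdots B_0(s_1)\,1 ,
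\label{eq:words}
\end{equation}
integrated over $-T<s_1<\dots<s_p<t<t_1<\dots<t_m<T$. For $F^{12}=0$ the
commutator in Eq.~\eqref{eq:J} vanishes in this gauge, and Eq.~\eqref{eq:holo}
gives the vertices at all orders:
\begin{equation}
J_d^1\mp iJ_d^2=\partial_t\big(\Pi^1\pm i\Pi^2\big)^d .
\label{eq:Jd}
\end{equation}
The complete twist-$\tau$ contribution is then
\begin{equation}
\Sigma_\tau^{\rm HT}=\frac1{N_c}\sum_{r+r'=\tau}\int\der^2\bm y\,
\big\langle\Tr\,\Psi^{(r')\alpha\dagger}\Psi^{(r)\alpha}\big\rangle .
\label{eq:HT}
\end{equation}
It does not depend on $T$, because $U_F$ is unitary order by order. For
$F^{12}\neq0$, Eq.~\eqref{eq:words} still holds, and the cross section acquires
further operators that contain $F^{12}$.

The sum in Eq.~\eqref{eq:words} is finite, and each term has $r$ factors of
$\bm\Pi$. A factor either inserts $\bm K$ or differentiates the fields to its
right, according to
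$\nabla_y^\beta\widetilde O=\widetilde{D^\beta O}-i[K^\beta,\widetilde O]$, with
$D^\beta$ the covariant gradient. Thus Eq.~\eqref{eq:HT} is a finite sum of
gauge-invariant operators on one light ray. In each of them the number of field
strengths plus the number of transverse covariant derivatives is $\tau$.

For example, let
\begin{equation}
C(t',t)=\frac1{N_c}\big\langle\Tr\,\widetilde\Fc^\alpha(t',\bm y)
\widetilde\Fc^\alpha(t,\bm y)\big\rangle,\qquad
\hat q(\Omega,t)=2\int_0^\infty\der\Delta\,\cos(\Omega\Delta)\,C(t+\Delta,t).
\label{eq:qhat}
\end{equation}
Then
\begin{equation}
\Sigma_2=\int\der^2\bm y\int\der t\;\hat q(\omega,t)
=\frac{2\pi^2\alpha_s}{N_c}\,xf_{g/A}(x),
\label{eq:LT}
\end{equation}
and Eq.~\eqref{eq:xs} gives the usual leading-twist cross section.

\section{The Color Glass Condensate beyond the eikonal approximation}
\label{sec:CGC}

The CGC background has $\bm A=0$, so that $\Fc^\alpha=\nabla_y^\alpha a$ and
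$F^{12}=0$. Following Ref.~\cite{Fu}, we keep the longitudinal phase at every
vertex. We will show that
\begin{equation}
\Psi_{\rm CGC_{sub}}=V\,\Psi_{\rm HT},\qquad\text{and hence}\qquad
\Sigma_\tau^{\rm CGC_{sub}}=\Sigma_\tau^{\rm HT}\quad\text{for all }\tau ,
\label{eq:match}
\end{equation}
where $V=W(T)$ is the light-like Wilson line. The first equality holds for each
background and at each order in $\kappa$.

\subsection{Amplitudes for multiple scattering}

With $m$ gluons, consider emission at a time $t$ between $t_j$ and $t_{j+1}$. The
phase is linear in $t$ with slope $\Omega(\bm u_j)$. It equals $\Phi_j$ at
$t=t_j$ and $\Phi_{j+1}$ at $t=t_{j+1}$. The time integral in Eq.~\eqref{eq:Psi0}
is therefore
\begin{equation}
R^\alpha(\bm u_j)\big[e^{i\Phi_j}-e^{i\Phi_{j+1}}\big].
\end{equation}
For $j=0$ and $j=m$ the endpoint at infinity is absent. Summing over $j$ and
collecting equal phases,
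\begin{equation}
\Psi^\alpha_{\rm CGC_{sub}}=\sum_{m\ge1}\sum_{j=1}^m\int_m(ia_m)\cdots(ia_1)\,
\big[R^\alpha(\bm u_j)-R^\alpha(\bm u_{j-1})\big]\,e^{i\Phi_j}.
\label{eq:CGCamp}
\end{equation}
This regrouping is familiar from LPM theory \cite{BDMPS,WG}. For $m=2$ and $m=3$
its terms are the amplitudes called initial-state, final-state and mixed in
Ref.~\cite{Fu}. Equation~\eqref{eq:CGCamp} is the Dyson series of
Eq.~\eqref{eq:Psi} with
\begin{equation}
\bm u=-i\kappa\bm\nabla_y,\qquad J^\alpha=i\,[R^\alpha(\bm u),a].
\label{eq:Jcov}
\end{equation}

\subsection{Correspondence between the CGC and the HT formalism}

The $j$th term of Eq.~\eqref{eq:CGCamp} vanishes at $\bm l_j=0$. To first order
in $\bm l_j$,
\begin{equation}
ia_j\big[R^\alpha(\bm u_j)-R^\alpha(\bm u_{j-1})\big]
\to\kappa\,il_j^\beta a_j\,\partial_\beta R^\alpha(\bm u_{j-1})
=\kappa\,\Fc_j^\beta\,\partial_\beta R^\alpha(\bm u_{j-1}).
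\end{equation}
This reproduces Eq.~\eqref{eq:sh} for every $m$ and $j$, with the exact
dependence on the soft momenta. The matching in the scheme of Ref.~\cite{Fu}
therefore holds for every cut and every number of rescatterings.

The complete statement follows from gauge covariance. Since $\partial_tW=iaW$,
\begin{equation}
W^\dagger(-i\bm\nabla_y)W=-i\bm\nabla_y+\bm K,\qquad
W^\dagger\,i[R^\alpha,a]\,W=\partial_t\big(W^\dagger R^\alpha W\big).
\end{equation}
Moreover, $W^\dagger(t')U_{I,F}(t',t)W(t)$ is the evolution operator of
Eq.~\eqref{eq:H} with $a=0$ and with $\bm\Pi$ given by Eq.~\eqref{eq:K}. Insert
these relations in Eq.~\eqref{eq:Psi}. All gauge links cancel except $W(T)=V$ on
the left, and what remains is the series \eqref{eq:words}. This proves
Eq.~\eqref{eq:match}. No assumption on the color or Lorentz structure of the
nuclear correlators was used.

Any background with $F^{12}=0$ can be brought to the gauge $\bm A=0$. The CGC
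amplitude thus fixes the whole gluonic expansion of Sec.~\ref{sec:complete}, up
to operators containing $F^{12}$.

\subsection{Eikonal limit}
\label{sec:eik}

The integrals in Eq.~\eqref{eq:words} run over a bounded region, so $\Psi^{(r)}$
is an entire function of $\omega$. At $\omega=0$ all $B_b$ vanish, and
Eq.~\eqref{eq:Jd} integrates to
\begin{equation}
\Psi^{(r)1}\mp i\Psi^{(r)2}=V^\dagger\big(-i\nabla_y^1\pm\nabla_y^2\big)^r\,V .
\end{equation}
Let $F_{\rm dip}(\bm l)$ be the Fourier transform of
$\langle\Tr\,V^\dagger(\bm y')V(\bm y)\rangle/N_c$ in both coordinates. If it is
azimuthally symmetric, only $r=r'$ survives in Eq.~\eqref{eq:HT}, and
\begin{equation}
\lim_{x\to0}\Sigma^{\rm HT}_{2N+2}
=\int\frac{\der^2\bm l}{(2\pi)^2}\,(\bm l^2)^{N+1}F_{\rm dip}(\bm l).
\label{eq:eik}
\end{equation}
These moments are the coefficients in the power expansion of the eikonal cross
section \cite{GJM}. The case $N=0$ is the known relation of Ref.~\cite{BMS}.

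For a fixed target of finite extent, the collinear and eikonal limits therefore
commute at every twist. Reference~\cite{Fu} compared only the soft-hard terms and
had to assume that four different twist-4 distributions coincide at small $x$.
The complete coefficient needs no such assumption. Equation~\eqref{eq:eik} does
not apply to a gluon distribution that keeps growing as $x\to0$, whose
correlations extend over a distance $1/\omega$ for every $\omega$. In that case
the derivative terms remain, as stressed in Ref.~\cite{Fu}.

\section{Nuclear-enhanced contribution at arbitrary twist}
\label{sec:nuc}

We now describe the nucleus at a given impact parameter as a slab of length
$L\sim A^{1/3}\ell$, where $\ell$ is the nucleon size in $y^-$. In this section
$\Sigma$ is taken per unit transverse area. We assume the following about the
ensemble of fields $a$.
\begin{enumerate}
\item[(i)] It is invariant under global color rotations and under translations,
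rotations and reflections of the transverse plane.
\item[(ii)] A connected correlator vanishes when two of its times differ by more
than $\ell$.
\item[(iii)] At fixed time differences, a connected correlator is a smooth
function of $t_1/L$ and of the transverse coordinates. Its support in $t_1/L$ and
its derivatives are bounded uniformly in $L$.
\end{enumerate}
Independent color-neutral nucleons with a smooth density profile satisfy these
conditions. The ensemble need not be Gaussian, and the nucleons may overlap. Odd
twists vanish by (i).

Let $Q^2(t)=\int_{-\infty}^t\der s\,\hat q(0,s)$ be the broadening accumulated up
to time $t$. Our result is
\begin{equation}
\boxed{\;
\Sigma_{2N+2}=\frac1{N!}\int\der t\,\big[Q^2(t)\big]^N
\prod_{j=2}^{N+1}\Big(x\frac{\partial}{\partial x}-j\Big)^2\,
\hat q(xP_A^+,t)\;+\;O(\ell L^N).\;}
\label{eq:main}
\end{equation}
The first term is of order $L^{N+1}$. The estimate holds at each order in the
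background field. It is uniform for $\omega\ell$ in any bounded interval
$[0,c]$, with no condition on $\omega L\sim xA^{1/3}$.

\subsection{Decomposition into blocks}

We use the covariant-gauge vertex \eqref{eq:Jcov} and order the two vertices in
$\Psi^\dagger\Psi$ as $t<t'$. The evolution after $t'$ cancels by unitarity, so
that
\begin{equation}
\Sigma=\frac2{N_c}\Re\int_{t<t'}\Big\langle\mathrm{tr}\;
J^\alpha(t')\,U_F(t',t)\,J^\alpha(t)\,U_I(t,-T)|0\rangle\langle0|U_I^\dagger(t',-T)
\Big\rangle .
\end{equation}
Here $|0\rangle$ is the incoming plane wave, and the trace runs over color and
transverse coordinates.

A term of order $a^m$ is a time-ordered string of $m$ insertions. Two are the
vertices. The others are ordinary insertions, $+ia$ in the amplitude or $-ia$ in
its conjugate. An interval of duration $\Delta$ between insertions carries the
phase $\exp\{-i[h(\bm u)-h_I(\bm u')]\Delta\}$. Here $\bm u$ and $\bm u'$ are the
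momenta on the two sides, and $h=h_I$ before $t$ and $h=h_F$ after $t$.

We expand the average in connected correlators, as in a cumulant expansion
\cite{vK}. Call an interval a \emph{gap} if no correlator spans it. The gaps cut
the string into \emph{blocks}. Each block has at least two insertions, since
$\langle a\rangle=0$, and lasts at most $m\ell$. By (i) the momenta in a block sum
to zero, and by Schur's lemma a block maps the unit color matrix to a multiple of
itself. In every gap, therefore, $\bm u=\bm u'$ and the color matrix is trivial.
The gap carries the phase $1$ before $t$ and $e^{-i\Omega(\bm u)\Delta}$ after
$t$.

A block can now be viewed as an operator $\Bc$ on functions of $\bm u$. It acts
on the function $\phi$ that represents the rest of the string, evaluated at the
momentum with which the amplitude leaves the block. The whole string is evaluated
at $\bm u=0$.

Fix the times and the correlators in a block, and sum over the two sides for each
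ordinary insertion. The resulting hard factor has three kinds of zeros.
\begin{itemize}
\item It vanishes when the momentum of a vertex vanishes, by
Eq.~\eqref{eq:Jcov}.
\item It vanishes when the momentum of the first insertion vanishes. An ordinary
insertion then gives the commutator of $a$ with the unit matrix.
\item It vanishes when the momentum of the last insertion vanishes. An ordinary
insertion then gives the trace of a commutator.
\end{itemize}
Every block is therefore at least of order $\kappa^2$. At twist $2N+2$ there are
at most $N+1$ blocks. If there are exactly $N+1$, each is taken at order
$\kappa^2$, and the vertices lie at the ends of blocks.

These second-order blocks are computed in Appendix~\ref{app:blocks}. For a block
that starts at $s$ and lasts $\Delta$, with $C=C(s+\Delta,s)$, they are
\begin{subequations}
\label{eq:blocks}
\begin{align}
\Bc\phi&=\tfrac12\kappa^2C\;\nabla^2\phi
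&&\text{(entirely before $t$)},\label{eq:b1}\\
\Bc\phi&=\tfrac12\kappa^2C\;\nabla\cdot\big(\phi\,\nabla R^\alpha\big)
&&\text{(ending at $t$)},\label{eq:b2}\\
\Bc\phi&=\tfrac12\kappa^2C\;e^{-i\Omega\Delta}\,\nabla R^\alpha\cdot\nabla\phi
&&\text{(starting at $t$)},\label{eq:b3}\\
\Bc\phi&=\tfrac12\kappa^2C\;\nabla\cdot\big(e^{-i\Omega\Delta}\,\nabla\phi\big)
&&\text{(starting after $t$)}.\label{eq:b4}
\end{align}
\end{subequations}
The last block of the string ends at $t'$. It is given by Eq.~\eqref{eq:b3} or
\eqref{eq:b4} with $\phi=R^\alpha$.

\subsection{Both vertices in one block}

In this case no gap carries a phase. Inside a block, $\omega$ multiplies only
time differences of order $\ell$. The Taylor coefficients are therefore bounded
for $\omega\ell\le c$, and a string of $B$ blocks is $O(L^B)$. Only $B=N+1$
contributes at order $L^{N+1}$.

Integrated over its duration, each block \eqref{eq:b1} gives
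$\frac14\kappa^2\hat q(0,s)\nabla^2$. Including the factor $2\,\Re$, the last
block gives
\begin{equation}
\tfrac12\kappa^2\,\hat q(\Omega,t)\,\nabla R^\alpha\cdot\nabla R^\alpha
=\kappa^2\,\frac{\hat q(\omega\bm v^2,t)}{\bm v^4}.
\end{equation}
The blocks may not overlap. Ignoring this constraint changes the integration
volume by $O(\ell L^N)$. The ordered integrals over the first $N$ blocks then give
\begin{equation}
\frac{\kappa^{2N+2}}{N!}\int\der t\,\big[Q^2(t)\big]^N
\Big(\frac{\nabla^2}4\Big)^N\frac{\hat q(\omega\bm v^2,t)}{\bm v^4}\bigg|_{\bm u=0}.
\label{eq:diag}
\end{equation}
On a function of $\zeta=\bm v^2$ we have
$\nabla^2/4=\zeta^{-1}(\zeta\partial_\zeta)^2$. Also $\zeta\partial_\zeta$ acts on
$\hat q(\omega\zeta,t)$ as $x\partial_x$. Applying this $N$ times to
$\zeta^{-2}\hat q$ and setting $\zeta=1$ yields the first term of
Eq.~\eqref{eq:main}.

\subsection{Vertices in different blocks: LPM interference}

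Now at least one gap carries the phase $e^{-i\Omega\Delta}$. Its Taylor
coefficients contain powers of $\omega\Delta$, which can be as large as
$\omega L$. Appendix~\ref{app:osc} shows that the oscillation compensates these
powers, so that a string of $B$ blocks is
\begin{equation}
O\!\left(\frac{L^B}{1+\omega L}\right).
\label{eq:bound}
\end{equation}
For $B\le N$ this is within the error of Eq.~\eqref{eq:main}. For $B=N+1$ and
$\omega L\lesssim1$, however, it is as large as the leading term.

The leading part of this contribution cancels. For $B=N+1$ the last block is
Eq.~\eqref{eq:b4} with $\phi=R^\alpha$. Since
$\nabla\Omega\cdot\nabla R^\alpha=-2\omega R^\alpha$, it equals
\begin{equation}
\tfrac12\kappa^2C\,e^{-i\Omega\Delta}
\big[\nabla^2R^\alpha+2i\omega\Delta\,R^\alpha\big].
\label{eq:last}
\end{equation}
By Eq.~\eqref{eq:holo}, $R^1-iR^2$ is holomorphic near $\bm u=0$, so
\begin{equation}
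\nabla^2R^\alpha=0 .
\end{equation}
The remaining term carries a factor $\omega\Delta=O(\omega\ell)$, which the
derivatives from earlier blocks do not remove. The interference is therefore
bounded by a constant times
\begin{equation}
\frac{\omega\ell\,L^{N+1}}{1+\omega L}\le\ell L^N .
\end{equation}
This completes the derivation of Eq.~\eqref{eq:main}. Physically, an isotropic
kick leaves the average radiation field $R^\alpha$ unchanged. The last nucleon
then produces no mean field with which earlier emission could interfere.

\subsection{Differential cross section}

Suppose that $\hat q(\Omega,t)$ factorizes into a density profile and a function
of $\Omega$, and let $Q_s^2=Q^2(\infty)$. Using Eq.~\eqref{eq:LT}, the leading
nuclear-enhanced cross section at twist $2N+2$ is
\begin{equation}
E_\gamma\frac{\der\sigma^{(2N+2)}}{\der^3\bm p_\gamma}
=\frac{\alpha_{em}\alpha_s}{N_c}\sum_qe_q^2\int\der x_q\,f_{q/p}(x_q)\,
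\frac{\xi^2[1+(1-\xi)^2]}{\pg^4}\,
\frac1{(N+1)!}\Big(\frac{\xi^2Q_s^2}{\pg^2}\Big)^{\!N}
\mathcal P_N\,\big[xf_{g/A}(x)\big],
\label{eq:final}
\end{equation}
where $\mathcal P_N=\prod_{j=2}^{N+1}(x\partial_x-j)^2$. At twist-4 and twist-6,
\begin{equation}
\mathcal P_1=x^2\partial_x^2-3x\partial_x+4,\qquad
\mathcal P_2=x^4\partial_x^4-4x^3\partial_x^3+14x^2\partial_x^2-32x\partial_x+36 .
\end{equation}
Two limits check this result. For $N=1$ it is the initial-state formula of
Refs.~\cite{GuoQiu,KVX,Fu}, with the factorized correlator
$T_{C,I}=N_cQ_s^2\,xf_{g/A}/(8\pi^2\alpha_s)$. For $x\to0$ the derivatives drop
out, and Eq.~\eqref{eq:main} gives $(N+1)!\,Q_s^{2N+2}$. This is the moment
\eqref{eq:eik} of a Gaussian dipole distribution with
$\langle\bm l^2\rangle=Q_s^2$.

Equation~\eqref{eq:diag} is the expansion of the leading-twist cross section
smeared with a Gaussian initial-state momentum. Such smearing has long been used
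to model the Cronin effect in the incoherent regime \cite{Wang}. The derivation
above shows that it gives the leading nuclear term of every twist for \emph{any}
coherence length.

At this accuracy, the eikonal CGC therefore fails only through the $x$ dependence
of the gluon distribution. It does not require $xA^{1/3}\ll1$. As an
illustration, suppose that $x\partial_x$ may be replaced by $-\delta$ near the
value of $x$ probed. The ratio of Eq.~\eqref{eq:final} to its non-derivative term
is then
\begin{equation}
\left[\frac{\Gamma(N+2+\delta)}{\Gamma(2+\delta)\,(N+1)!}\right]^2 .
\end{equation}
This equals $(1+\delta/2)^2$ at twist-4 and grows like $N^{2\delta}$.

\subsection{Virtual photons}

For a photon of mass $M$ we hold $\mu^2=(1-\xi)M^2/\pg^2$ fixed.
Appendix~\ref{app:vertex} shows that the formulas of Secs.~\ref{sec:complete} and
\ref{sec:CGC} apply with
\begin{equation}
\Omega=\omega(\bm v^2+\mu^2),\qquad
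R_T^\alpha=\frac{v^\alpha}{\bm v^2+\mu^2},\qquad
R_L=\frac{\mu}{\bm v^2+\mu^2},
\label{eq:DYR}
\end{equation}
apart from the explicit vertices \eqref{eq:Jd} and the moments \eqref{eq:eik}
that follow from them. In Eq.~\eqref{eq:xs}, $[1+(1-\xi)^2]\Sigma$ becomes
$[1+(1-\xi)^2]\Sigma_T+2(1-\xi)\Sigma_L$. The proofs of Eqs.~\eqref{eq:match},
\eqref{eq:blocks} and \eqref{eq:bound} did not use the form of $R$, so these
results hold unchanged. However, $R$ is no longer harmonic:
\begin{equation}
\nabla^2R_T^\alpha=-\frac{8\mu^2v^\alpha}{(\bm v^2+\mu^2)^3},\qquad
\nabla^2R_L=\frac{4\mu(\bm v^2-\mu^2)}{(\bm v^2+\mu^2)^3}.
\end{equation}

We must therefore keep the interference terms with $B=N+1$. In them we set the
block durations to zero everywhere except in the time difference in $C$. This
produces corrections with an extra factor $\omega\ell$ or $\ell/L$, which are
$O(\ell L^N)$ by Eq.~\eqref{eq:bound}. The blocks \eqref{eq:b2} and \eqref{eq:b3}
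then add up to $\frac14\kappa^2\hat q(0,t)(2\nabla R\cdot\nabla+\nabla^2R)$. The
last block is $\frac14\kappa^2\hat q(0,t')\nabla^2R$. The gaps and blocks between
them sum to the operator $G$ defined by
\begin{equation}
\partial_{t'}G(t,t')=G(t,t')\Big[\tfrac14\kappa^2\hat q(0,t')\nabla^2-i\Omega\Big],
\qquad G(t,t)=1 .
\end{equation}
For $R=R_T$ or $R_L$, with the vector index summed, we obtain
\begin{align}
\Sigma\simeq\int\der t\;e^{\frac14\kappa^2Q^2(t)\nabla^2}\bigg\{
&\frac{\kappa^2}2\,\hat q(\Omega,t)\,\nabla R\cdot\nabla R\nonumber\\
&+\frac{\kappa^4}8\,\Re\int_t^\infty\der t'\,\hat q(0,t)\,\hat q(0,t')\,
\big(2\nabla R\cdot\nabla+\nabla^2R\big)\,G(t,t')\,\nabla^2R\bigg\}_{\bm u=0}.
\label{eq:DY}
\end{align}
The coefficient of $\kappa^{2N+2}$ on the right equals $\Sigma_{2N+2}$ up to
$O(\ell L^N)$, uniformly in $\omega L$.

The first term is the incoherent HT series. The second is the LPM interference,
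which starts at twist-4 and dies out for $\omega L\gg1$. For nucleons of zero
length, this structure is that of the Green function approach \cite{KST,GKNP}.
Equation~\eqref{eq:DY} also keeps the $x$ dependence of the gluon distribution,
which generates the HT derivative terms. As a check, at $\omega=0$ the two
twist-4 terms add up to
$\frac1{32}\kappa^4Q_s^4\,\nabla^4[R(\bm u)-R(0)]^2|_{\bm u=0}$, which is the
eikonal result for a Gaussian dipole.

\section{Summary and Outlook}
\label{sec:sum}

We have extended the correspondence between the CGC and the HT expansion from
twist-4 to all twists. Equation~\eqref{eq:gen} generates the soft-hard functions
for all cuts, and Eqs.~\eqref{eq:words}--\eqref{eq:HT} give the complete operator
at each twist. The CGC with sub-eikonal phases reproduces both. For a fixed
finite target, the complete coefficients reduce to dipole moments as $x\to0$. For
a large nucleus, Eq.~\eqref{eq:main} gives the leading nuclear term of every
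twist at any coherence length, and Eq.~\eqref{eq:DY} does the same for virtual
photons.

These results have definite limits. They are tree-level statements, and they do
not relate the evolution equations of the two frameworks. They omit quark
operators and operators with a minus component. The estimate in
Eq.~\eqref{eq:main} is established order by order in the background field, under
assumptions (i)--(iii). The twist series is asymptotic and does not describe the
fragmentation region $\bm v\approx0$, where $R^\alpha$ is singular and the LPM
cancellation does not apply.

A natural next step is a process with a colored hard final state, where
rescattering after the emission does not drop out in the same way. Another is the
inclusion of loop corrections to Eq.~\eqref{eq:Psi}, which would make it possible
to compare the two evolutions at fixed twist.

\appendix

\section{Emission vertex}
\label{app:vertex}

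In the gauge $A^-=0$ the Dirac equation reduces to a Schr\"odinger equation in
$y^-$ for a two-component spinor \cite{KS,BKS}, with Hamiltonian
\begin{equation}
H=(\bm\sigma\cdot\bm\Pi)\frac1{2p^-}(\bm\sigma\cdot\bm\Pi)-gA^+ .
\end{equation}
The background conserves $p^-$. For $p^-=k^-$ this is $H_I$, because
$1/(2k^-)=\omega\lambda\kappa^2$.

The emitted photon has transverse polarization $\bm\varepsilon$ and
$\varepsilon^+=\bm\varepsilon\cdot\bm p_{\gamma\perp}/(\xi k^-)$. As in the
operator method of Baier and Katkov \cite{BK}, we commute its plane wave to the
left. This shifts $\bm\Pi\to\bm\Pi-\bm p_{\gamma\perp}$ after the emission.
Adding the photon energy, the Hamiltonian after the emission is
\begin{equation}
\frac{\pg^2}{2\xi k^-}
+\frac{[\bm\sigma\cdot(\bm\Pi-\bm p_{\gamma\perp})]^2}{2(1-\xi)k^-}-a
=\omega\Big[1-2\bm n\cdot\bm u+\frac{(\bm\sigma\cdot\bm u)^2}{\xi}\Big]-a=H_F .
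\end{equation}
The term of $H$ linear in the photon field is $ee_q$ times
\begin{equation}
\frac{\bm\sigma\cdot(\bm\Pi-\bm p_{\gamma\perp})\;\bm\sigma\cdot\bm\varepsilon^*}{2(1-\xi)k^-}
+\frac{\bm\sigma\cdot\bm\varepsilon^*\;\bm\sigma\cdot\bm\Pi}{2k^-}
-\frac{\bm\varepsilon^*\cdot\bm p_{\gamma\perp}}{\xi k^-}
=-\frac{\omega}{\pg}\,\Gamma^\alpha v^\alpha,
\end{equation}
where
$\Gamma^\alpha=\sigma^\alpha(\bm\sigma\cdot\bm\varepsilon^*)
+(1-\xi)(\bm\sigma\cdot\bm\varepsilon^*)\sigma^\alpha$. This matrix is diagonal in
helicity and commutes with $H_{I,F}$. First-order perturbation theory gives
Eq.~\eqref{eq:Psi0}.

For $F^{12}=0$, $\Psi$ does not depend on helicity. Summing over polarizations
and averaging over helicities gives
$\Gamma^{\beta\dagger}\Gamma^\alpha\to2[1+(1-\xi)^2]\delta^{\alpha\beta}$. With the
phase space $\der^3\bm p_\gamma/[(2\pi)^32E_\gamma]$ we obtain Eq.~\eqref{eq:xs}.

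A photon mass adds $M^2/(2\xi k^-)=\omega\mu^2$ to $H_F$ and leaves the transverse
vertex unchanged. In the longitudinal polarization vector, the part proportional
to $p_\gamma^\mu$ drops out by current conservation. The rest has only a plus
component, of size $M/(\xi k^-)=(\omega/\pg)\,2\sqrt{1-\xi}\,\mu$. Thus
$\Gamma^\alpha v^\alpha$ is replaced by $2\sqrt{1-\xi}\,\mu$, up to a sign. This
gives Eq.~\eqref{eq:DYR} and the weight of $\Sigma_L$.

\section{Remainder of the twist series}
\label{app:rem}

Let $\bm A=0$, and let $a$ be smooth with compact support. We impose the isolation
cut $|\bm v|>v_0$ on the final state, with $0<v_0<1$. We show that truncating the
series for $\Psi$ at order $r$ leaves an error $O(\kappa^{r+1})$ in $L^2$,
uniformly for bounded $\omega$.

The kinetic terms of $H_{I,F}$ are real functions of $-i\bm\nabla_y$, so they
preserve every Sobolev norm. By Gr\"onwall's inequality, $U_{I,F}$ are bounded on
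every Sobolev space uniformly in $\kappa$ and $\omega$. The Sobolev norms of
$U_I1-1$ are uniformly bounded as well. On such functions, a polynomially bounded
multiplier in $\bm u=-i\kappa\bm\nabla_y$ that is smooth near $\bm u=0$ differs
from its Taylor polynomial of degree $r$ by $O(\kappa^{r+1})$.

Choose a smooth function $\chi(\bm u)$ that equals 1 near $\bm u=0$ and is
supported in $|\bm u|<1-v_0$. In Eq.~\eqref{eq:Psi0} write
$v^\alpha=\bm v^2\chi R^\alpha+(1-\chi)v^\alpha$ and apply Eq.~\eqref{eq:J} to the
first part. Then
\begin{equation}
\Psi^\alpha=\int_{-T}^T\der t\,U_F
\Big\{i[\chi R^\alpha,a]-i\omega(1-\chi)v^\alpha\Big\}U_I1
+(1-\chi)R^\alpha\,U_I(T,-T)1 .
\end{equation}
After the cut, the last multiplier is bounded. The two terms with $1-\chi$ have
vanishing Taylor series at $\bm u=0$, so they are smaller than any power of
$\kappa$. For the same reason the cut can be removed from the first term. In that
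term we Taylor expand $\chi R^\alpha$, and we iterate Duhamel's formula $r$ times
in the $\kappa$-dependent part of $H_{I,F}$. Each iteration gains at least one
power of $\kappa$ and loses at most two derivatives. This gives $V$ times the
series \eqref{eq:words}, with the stated remainder.

\section{Blocks at second order}
\label{app:blocks}

Let the first and last insertions of a block carry momenta $\bm l$ and $\bm l'$.
The hard factor vanishes when either of them vanishes. Its second-order term is
therefore bilinear in $\bm l$ and $\bm l'$, with all other momenta set to zero. An
interior vertex would then vanish. The interior ordinary insertions become
commutators $i[a,\,\cdot\,]$ at a common transverse position, and they sum to the
gauge link between the two ends.

\emph{Last insertion.} An ordinary insertion gives
\begin{equation}
ia\,[\phi(\bm u+\kappa\bm l')-\phi(\bm u)]\to\kappa\Fc^\beta\partial_\beta\phi ,
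\end{equation}
where $\bm u$ is the momentum of the amplitude before the insertion. The vertex at
$t'$ gives the same expression with $\phi=R^\alpha$. The vertex at $t$ gives
$\kappa\Fc^\beta(\partial_\beta R^\alpha)\phi$. Call the function that multiplies
$\kappa\Fc^\beta$ in each case $\psi_\beta$. We include in $\psi_\beta$ the factor
$e^{-i\Omega\Delta}$ if the interior of the block lies after $t$.

\emph{First insertion.} An ordinary insertion, summed over the two sides, gives
\begin{equation}
ia\Big[e^{-i[h_I(\bm u+\kappa\bm l)-h_I(\bm u)]\Delta}\,\psi_\beta(\bm u+\kappa\bm l)
-e^{-i[h_I(\bm u)-h_I(\bm u-\kappa\bm l)]\Delta}\,\psi_\beta(\bm u)\Big]
\to\kappa\Fc^\gamma\partial_\gamma\psi_\beta ,
\end{equation}
because the two phases agree to first order in $\bm l$. The vertex at $t$ gives
$\kappa\Fc^\gamma(\partial_\gamma R^\alpha)\psi_\beta$.

\emph{Average.} The two field strengths and the gauge link average to
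$\frac12\delta^{\beta\gamma}C(s+\Delta,s)$ by assumption (i). A block contains
only those products of correlators that leave no gap, but this restriction is
immaterial. If there were a gap, the part before it would be a nested commutator
with $\Fc$. That part is traceless and, after averaging, proportional to the unit
matrix, so it vanishes. Combining the cases gives Eq.~\eqref{eq:blocks}.

\section{Estimate of the interference terms}
\label{app:osc}

Consider a string of $B$ blocks at a fixed order in $a$ and $\kappa$. Fix the time
differences inside the blocks, which range over a bounded set. Write the starting
time as $L\sigma$ and the gaps as $Lz_1,\dots,Lz_{B-1}$, with $z_k\ge0$. Label the
gaps so that $z_1,\dots,z_p$ lie between the two vertices, with $p\ge1$. The term
is then a finite sum of integrals
\begin{equation}
L^B\int\der\sigma\int_{z_k\ge0}\der^{B-1}z\;
e^{-i\nu(z_1+\dots+z_p)}\,P(\nu z_1,\dots,\nu z_p)\,\varrho(\sigma,z),
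\qquad\nu=\Omega(0)L .
\end{equation}
Here $P$ is a monomial, of degree $d$ say. The function $\varrho$ is a product of
transverse derivatives of connected correlators and of factors that are bounded
for $\omega\ell\le c$. By assumption (iii), its support and its derivatives are
bounded uniformly in $L$.

For $\nu\le1$ the expression is $O(L^B)$. For $\nu>1$, set $Z=z_1+\dots+z_p$ and
integrate over all other variables. This leaves
\begin{equation}
L^B\,\nu^d\int_0^\infty\der Z\,e^{-i\nu Z}\,Z^{d+p-1}\,\bar\varrho(Z),
\end{equation}
with $\bar\varrho$ smooth and of bounded support. We integrate by parts $d+1$
times. The first $d$ boundary terms vanish, because $d+p-1\ge d$. The last
boundary term and the remaining integral are $O(\nu^{-d-1})$. The expression is
therefore $O(L^B/\nu)$, which proves Eq.~\eqref{eq:bound}.

\end{document}
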